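\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalheight=22cm,totalwidth=16cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\bAlg}{\mathbf{Alg}}
\newcommand{\bMod}{\mathbf{Mod}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Act}{Act}

\title[Epimorphisms via endomorphism objects]{Epimorphisms of algebras in
monoidal $\infty$-categories via endomorphism objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
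We give a short proof of a theorem of Bambozzi on associative algebras in a
monoidal $\infty$-category with geometric realizations preserved by the tensor
product: homological epimorphisms are homotopical, and the two classes coincide
when the category and its tensor product are additive. Both implications are
deduced from the universal property of endomorphism objects. The category need
not be closed, presentable, symmetric or stable, and the proof uses neither
quasi-units nor square-zero extensions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cC$ be a monoidal $\infty$-category. A morphism $f:A\to B$ of associative
algebras in $\cC$ can be an epimorphism in two senses, according to which of the
maps
\[
\nabla:B\ast_AB\longrightarrow B,\qquad \mu:B\otimes_AB\longrightarrow B
\]
is required to be invertible. The codiagonal $\nabla$ of the pushout of algebras
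leads to \emph{homotopical} epimorphisms, and the multiplication $\mu$ leads to
\emph{homological} ones. The two conditions were shown to agree by Silver
\cite{Silver} for ordinary rings, with underived constructions, and by Chuang and
Lazarev \cite[Theorem~4.4]{ChuangLazarev} for dg-algebras. In the presentably
symmetric monoidal setting, Ramzi \cite[Appendix~B]{Ramzi} proved that the second
condition implies the first, and obtained the converse for stable $\cC$. The
general result is due to Bambozzi \cite[Theorem~3.8]{Bambozzi}. His first
implication needs only geometric realizations compatible with the tensor product,
and his converse needs in addition only that $\cC$ and $\otimes$ be additive. We
reprove this result, under the same hypotheses, as Theorem~\ref{thm:main}.

In \cite{Bambozzi} the two implications rest on different tools. The first
identifies algebras under $A$ with algebras in $A$-bimodules, studies restriction
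as a lax monoidal functor, and passes through nonunital algebras and Lurie's
quasi-unit theorem. The second requires a coherent algebra structure on the
square-zero extension $B\oplus(B\otimes_AB)$, a coherent conjugation automorphism
of it, and relative derivations. A shorter argument for the second implication is
given in \cite[Appendix~A]{Bambozzi}, but only for closed $\cC$.

We replace all of these tools by one standard fact: algebra maps into an
endomorphism object $\End(X)$ are the same as actions on $X$. Taking for $X$ a
regular right module gives the first implication at once. For the converse we
write down an object of a comma category which has an endomorphism object whether
or not $\cC$ is closed. It carries an $A$-linear automorphism given by a unipotent
$2\times2$ matrix. If $f$ is homotopical, this automorphism is $B$-linear, and its
off-diagonal entry is the inverse of $\mu$. No multiplication and no algebra
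morphism is constructed by hand.

Several ingredients come from earlier work. The unipotent matrix is borrowed from
\cite[Lemma~A.1]{Bambozzi}, and Lemma~\ref{lemma:lifting} is the reasoning of
\cite[Proposition~A.2]{Bambozzi} carried out in an arbitrary left tensored
$\infty$-category; compare \cite[Appendix~B]{LiangZou} for stable
$\infty$-categories. Ramzi also obtains the first implication from module
categories, by way of epimorphisms of presentable $\cC$-linear $\infty$-categories.
The link between comma categories and triangular matrix rings is classical
\cite{FGR}, and comma categories of modules are familiar in $K$-theory as lax
pullbacks \cite{Tamme}. What we add is the test object of Lemma~\ref{lemma:test},
which removes closedness, and the direct proof of the first implication.

Section~\ref{sec:modules} states the facts about modules that we use.
Section~\ref{sec:epi} contains the proof. Section~\ref{sec:examples}, on which
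nothing else depends, illustrates it with two examples.

\subsection*{Notation}
Our reference for higher algebra is \cite{HA}. Algebras are unital and
associative, and they form the $\infty$-category $\bAlg(\cC)$. Right $R$-modules
and $S$-$R$-bimodules form $\bMod_R$ and ${}_S\bMod_R$, and $\Map_R$ stands for
mapping spaces in $\bMod_R$. Restriction of scalars is left out of the notation.
The maximal subgroupoid of $\cN$ is $\cN^\simeq$. A \emph{monomorphism} of spaces
is a map whose homotopy fibers are all empty or contractible; equivalently, it is
fully faithful, or its diagonal is an equivalence.

\section{Modules and endomorphism objects}\label{sec:modules}

In Sections~\ref{sec:modules} and~\ref{sec:epi}, $\cC$ is a monoidal
$\infty$-category with geometric realizations, which $\otimes$ preserves in each
variable, and $f:A\to B$ is a morphism in $\bAlg(\cC)$. If $\cN$ is left tensored
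over $\cC$ and $S\in\bAlg(\cC)$, we write ${}_S\cN$ for the $\infty$-category of
left $S$-modules in $\cN$. We use the following basic properties of modules.

\begin{enumerate}
\item[(M1)] Forgetful functors and restrictions of scalars are conservative. The
$\infty$-category $\bMod_R$ is left tensored over $\cC$, restriction
$\bMod_B\to\bMod_A$ is $\cC$-linear, and ${}_S(\bMod_R)\simeq{}_S\bMod_R$
compatibly with restriction in $S$ and in $R$. For $V\in\cC$, the module
$V\otimes R$ is free on $V$, that is,
$\Map_R(V\otimes R,X)\simeq\Map_\cC(V,X)$ naturally. See
\cite[\S\S4.2.3, 4.2.4 and Theorem~4.3.2.7]{HA}.

\item[(M2)] Restriction ${}_B\bMod_R\to{}_A\bMod_R$ has the left adjoint
$B\otimes_A-$. The unit at $N$ is $f\otimes_AN$, and the counit at $N$ is
\[
B\otimes_AN\simeq(B\otimes_AB)\otimes_BN\xrightarrow{\ \mu\otimes_BN\ }N.
\]
Symmetrically, $\bMod_B\to\bMod_A$ has the left adjoint $-\otimes_AB$, with unit
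$N\otimes_Af$. See \cite[\S4.4.3 and Proposition~4.6.2.17]{HA}.

\item[(M3)] Suppose that $\cC$ is additive and that $\otimes$ preserves finite
coproducts in each variable. Then finite products and coproducts of modules and
bimodules are computed in $\cC$ \cite[\S\S4.2.3, 4.3.3]{HA}. By conservativity,
these $\infty$-categories are therefore additive, and restriction preserves
biproducts.
\end{enumerate}

\begin{defn}
Let $\cN$ be left tensored over $\cC$ and let $X\in\cN$. An \emph{endomorphism
object} of $X$ is an object $\End(X)\in\cC$ representing the functor
$V\mapsto\Map_\cN(V\otimes X,X)$. For an algebra $S$, the \emph{space of
$S$-actions} on $X$ is the fiber
\[
\Act_S(X)={}_S\cN\times_\cN\{X\}.
\]
\end{defn}

The next statement is the universal property on which both implications rest. It
concerns a single object $X$ and requires no closedness.

\begin{thm}[{\cite[Corollaries~4.7.1.40--4.7.1.42]{HA}}]\label{thm:end}
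If $X\in\cN$ has an endomorphism object, then $\End(X)$ is an algebra acting on
$X$ by evaluation, and restriction of this action gives an equivalence
\[
\Map_{\bAlg(\cC)}(S,\End(X))\simeq\Act_S(X),
\]
natural in $S\in\bAlg(\cC)$.
\end{thm}

\begin{exa}\label{exa:regular}
Let $R$ be an algebra, and view it as an object of $\cN=\bMod_R$. By (M1) we have
$\Map_R(V\otimes R,R)\simeq\Map_\cC(V,R)$. Thus $\End(R)$ exists, and the algebra
map $R\to\End(R)$ classifying left multiplication is an equivalence. Hence,
naturally in $S$,
\[
\Map_{\bAlg(\cC)}(S,R)\simeq{}_S\bMod_R\times_{\bMod_R}\{R\}.
\]
\end{exa}

We need one other left tensored $\infty$-category.

\begin{defn}\label{defn:comma}
The \emph{comma category of $f$} is the pullback
\[
\cM=\bMod_B\times_{\bMod_A}\Fun(\Delta^1,\bMod_A)\times_{\bMod_A}\bMod_B,
\]
taken along the source and target functors in $\infty$-categories left tensored
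over $\cC$. Here $\cC$ acts pointwise on $\Fun(\Delta^1,\bMod_A)$.
\end{defn}

An object of $\cM$ is a triple $(X,Y,\phi)$, where $X,Y\in\bMod_B$ and
$\phi:X\to Y$ is a morphism in $\bMod_A$. We have
$V\otimes(X,Y,\phi)=(V\otimes X,V\otimes Y,V\otimes\phi)$ and
\begin{equation}\label{eq:maps}
\Map_\cM\bigl((X',Y',\phi'),(X,Y,\phi)\bigr)\simeq
\Map_B(X',X)\times_{\Map_A(X',Y)}\Map_B(Y',Y).
\end{equation}
By definition, ${}_S\cN$ is the fiber over $S$ of an $\infty$-category of
inert-preserving sections over the left-module operad \cite[\S4.2.1]{HA}. Such
sections, and their fibers, commute with pullbacks and with $\Fun(\Delta^1,-)$. So
(M1) gives
\begin{equation}\label{eq:modules}
{}_S\cM\simeq
{}_S\bMod_B\times_{{}_S\bMod_A}\Fun(\Delta^1,{}_S\bMod_A)
\times_{{}_S\bMod_A}{}_S\bMod_B,
\end{equation}
compatibly with restriction in $S$ and with the forgetful functors to $\cM$. In
other words, an $S$-module in $\cM$ is a triple as above in which $X$, $Y$ and
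$\phi$ are also left $S$-linear.

\section{Homotopical and homological epimorphisms}\label{sec:epi}

From now on we suppose that the pushout $B\ast_AB$ exists in $\bAlg(\cC)$.

\begin{defn}
We call $f$ a \emph{homotopical epimorphism} when $\nabla:B\ast_AB\to B$ is an
equivalence of algebras, and a \emph{homological epimorphism} when
$\mu:B\otimes_AB\to B$ is an equivalence in ${}_B\bMod_B$.
\end{defn}

For an algebra $R$, consider the map
\[
f_R^*:\Map_{\bAlg(\cC)}(B,R)\longrightarrow\Map_{\bAlg(\cC)}(A,R).
\]
Its diagonal is $\Map_{\bAlg(\cC)}(\nabla,R)$. By the Yoneda lemma, \emph{$f$ is
homotopical exactly when $f_R^*$ is a monomorphism for every $R$}.

\begin{lemma}\label{lemma:lifting}
Let $f$ be homotopical, let $\cN$ be left tensored over $\cC$, and let
$P\in{}_B\cN$. Suppose that the underlying object $X\in\cN$ of $P$ has an
endomorphism object. Then every automorphism of $P$ in ${}_A\cN$ is homotopic to
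the restriction of an automorphism of $P$ in ${}_B\cN$.
\end{lemma}

\begin{proof}
Restriction $({}_B\cN)^\simeq\to({}_A\cN)^\simeq$ is a map of spaces over
$\cN^\simeq$. Its fiber through $P$ is therefore a nonempty fiber of
$\Act_B(X)\to\Act_A(X)$. By Theorem~\ref{thm:end}, the latter map is the
monomorphism $f^*_{\End(X)}$, so this fiber is contractible. Hence restriction is
surjective on fundamental groups at $P$, and these are the groups of homotopy
classes of automorphisms.
\end{proof}

Put $M=B\otimes_AB\in{}_B\bMod_B$, and consider the morphisms
\[
\sigma_1=B\otimes_Af:B\to M\ \text{ in }{}_B\bMod_A,
\qquad
\sigma_2=f\otimes_AB:B\to M\ \text{ in }{}_A\bMod_B.
\]
Informally, $\sigma_1(b)=b\otimes1$ and $\sigma_2(b)=1\otimes b$. Under the
hypotheses of (M3), let $i_M,i_B$ and $p_M,p_B$ be the inclusions and projections
of the $B$-bimodule $M\oplus B$. By \eqref{eq:modules}, the triple
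\[
P=(B,\ M\oplus B,\ i_M\sigma_1)
\]
is an object of ${}_B\cM$.

\begin{lemma}\label{lemma:test}
Under the hypotheses of \textup{(M3)}, the object of $\cM$ underlying $P$ has an
endomorphism object.
\end{lemma}

\begin{proof}
Let $V\in\cC$ and $Q=(X,Y,\phi)\in\cM$. By \eqref{eq:maps} and (M3), the space
$\Map_\cM(V\otimes P,Q)$ is
\[
\Bigl(\Map_B(V\otimes B,X)\times_{\Map_A(V\otimes B,Y)}\Map_B(V\otimes M,Y)\Bigr)
\times\Map_B(V\otimes B,Y).
\]
The right-hand leg of the fiber product is precomposition with $V\otimes\sigma_1$.
Since $V\otimes-$ preserves geometric realizations, we have
$V\otimes M\simeq(V\otimes B)\otimes_AB$, and $V\otimes\sigma_1$ is the unit of
the adjunction in (M2). That leg is thus an equivalence. Projecting and using
(M1), we obtain equivalences
\[
\Map_\cM(V\otimes P,Q)\simeq\Map_B(V\otimes B,X)\times\Map_B(V\otimes B,Y)
\simeq\Map_\cC(V,X\oplus Y),
\]
natural in $V$. For $Q=P$, this says that $B\oplus M\oplus B$ is an endomorphism
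object.
\end{proof}

We can now prove Bambozzi's theorem.

\begin{thm}\label{thm:main}
Let $\cC$ be a monoidal $\infty$-category with geometric realizations, preserved
by $\otimes$ in each variable, and let $f:A\to B$ be a morphism of algebras for
which $B\ast_AB$ exists.
\begin{enumerate}
\item If $f$ is a homological epimorphism, then it is a homotopical epimorphism.
\item The converse holds whenever $\cC$ is additive and $\otimes$ preserves finite
coproducts in each variable.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $R$ be an algebra. Since $\mu$ is invertible, so is the counit in (M2),
and the functor ${}_B\bMod_R\to{}_A\bMod_R$ is fully faithful. It commutes with
the forgetful functors to $\bMod_R$, so it is also fully faithful on the fibers
over $R\in\bMod_R$. By Example~\ref{exa:regular}, the map between these fibers is
$f_R^*$. Hence $f_R^*$ is a monomorphism, and $f$ is homotopical.

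(2) Let $f$ be homotopical. In the additive $\infty$-category ${}_A\bMod_B$, the
morphism
\[
\theta=\begin{pmatrix}\id_M&\sigma_2\\0&\id_B\end{pmatrix}:
M\oplus B\longrightarrow M\oplus B
\]
is invertible and satisfies $\theta i_M\simeq i_M$. This gives a homotopy
$\theta i_M\sigma_1\simeq i_M\sigma_1$ in ${}_A\bMod_A$, which by
\eqref{eq:modules} makes $(\id_B,\theta)$ an automorphism of $P$ in ${}_A\cM$. By
Lemmas~\ref{lemma:lifting} and~\ref{lemma:test}, this automorphism lifts to
${}_B\cM$. The second component of a lift is a morphism $\widetilde\theta$ in
${}_B\bMod_B$ restricting to $\theta$. Consequently
\[
s=p_M\,\widetilde\theta\,i_B:B\longrightarrow M
\]
is a morphism in ${}_B\bMod_B$ whose restriction to ${}_A\bMod_B$ is homotopic to
$\sigma_2$.

By (M2) with $R=B$, the morphisms $\sigma_2$ and $\mu$ are the unit and the counit
at $B$. The triangle identity gives $\mu\sigma_2\simeq\id_B$, and so
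$s\mu\sigma_2\simeq\sigma_2$ in ${}_A\bMod_B$. By the universal property of the
unit, a $B$-bimodule morphism out of $M$ is determined up to homotopy by its
composite with $\sigma_2$. Hence $s\mu\simeq\id_M$. Thus $\sigma_2$ is a two-sided
inverse of $\mu$ in ${}_A\bMod_B$, and $\mu$ is an equivalence in ${}_B\bMod_B$ by
conservativity.
\end{proof}

\begin{rmk}
The pushout $B\ast_AB$ served only to translate the definition. If a homotopical
epimorphism is defined by asking that every $f_R^*$ be a monomorphism, the proof
applies without assuming that the pushout exists.
\end{rmk}

\section{Examples}\label{sec:examples}

\subsection{Ordinary rings}
Let $\cC$ be the category of abelian groups. The endomorphism ring of $P$ and its
unit $\theta$ are
\[
\begin{pmatrix}B&B\otimes_AB\\0&B\end{pmatrix},
\qquad
\theta=\begin{pmatrix}1&1\otimes1\\0&1\end{pmatrix},
\]
and $B$ acts on $P$ through scalar matrices. The upper right entry of
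$\theta^{-1}b\,\theta$ is $b\otimes1-1\otimes b$. This is the derivation in
Silver's argument \cite{Silver}, which is also the model for the proof in
\cite{Bambozzi}. For general $\cC$, Theorem~\ref{thm:end} supplies the coherent
analogue of this matrix ring, and we never need to know its multiplication.

\subsection{The role of subtraction}
Additive inverses enter the proof only to invert $\theta$, and they cannot be
dispensed with. Let $\cC$ be the semiadditive $\infty$-category of
$E_\infty$-monoids in spaces. It has a presentably symmetric monoidal structure
for which the free functor
\[
F(X)=\coprod_{n\geq0}(X^n)_{h\Sigma_n}
\]
is symmetric monoidal \cite[Theorem~5.1]{GGN}. For a nontrivial acyclic group $G$,
the map $G\to\ast$ is a homotopical epimorphism of algebras in spaces
\cite[Remark~4.4]{Bambozzi}. Since $F$ induces a left adjoint on algebras,
$F(G)\to F(\ast)$ is a homotopical epimorphism in $\cC$. Its multiplication map is
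\[
F(\ast)\otimes_{F(G)}F(\ast)\simeq F(BG)\longrightarrow F(\ast),
\]
whose component for $n=1$ is $BG\to\ast$. This is not an equivalence, so
Theorem~\ref{thm:main}(2) fails if ``additive'' is weakened to ``semiadditive''.

\end{document}
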